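\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fct}[thm]{Fact}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dom}{dom}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cF}{\mathcal F}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\Er}{\mathrel{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xqed}{\leavevmode\unskip\penalty9999\hbox{}\nobreak\hfill\quad\hbox{$\lozenge$}}

\begin{document}

\title[Orbitality and the monster model]{Orbital equivalence relations and the choice of the monster model}
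\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer Rzepecki's question whether an unbounded invariant equivalence relation can be orbital, or weakly orbital, in one monster model but not in another. Weak orbitality never depends on the monster model. Orbitality does, even for a definable relation in an $\aleph_0$-categorical theory.

For saturated models of inaccessible cardinality, we determine exactly how orbitality of a Borel relation can depend on the cardinality. In particular, it can detect Mahlo and measurable cardinals.
\end{abstract}

\maketitle

\section{Introduction}

An invariant equivalence relation on a monster model $\fC$ is \emph{orbital} if its classes are the orbits of a subgroup of $\Aut(\fC)$. These are the relations which a Galois correspondence would attach to normal subgroups, and they include the Shelah, Kim--Pillay and Lascar strong types.

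Orbital relations were used in \cite{KR16} to extend the theorem of \cite{KMS14} that the Lascar strong type is smooth only when it is type-definable. The same conclusion for arbitrary strong types on one complete type was obtained in \cite{KPR18}. Rzepecki \cite{Rz18} unified these results by means of the wider class of \emph{weakly orbital} relations. Both notions are defined by quantifying over automorphisms of $\fC$, so it is not evident that they are properties of the theory. In the bounded case they are.

\begin{fct}[{\cite[Corollary 4.3]{Rz18}}]
\label{fct:bounded}
Whether a bounded invariant equivalence relation is orbital, and whether it is weakly orbital, is the same in all monster models.\xqed
\end{fct}

The proof passes to the Galois group $\Gal(T)$, which does not act on the classes of an unbounded relation. Question~7.1 of \cite{Rz18} asks whether such a relation can be [weakly] orbital by accident, that is, in only some monster models. Of the other two questions posed there, the one on type-definable groups and the one on Borel cardinalities were taken up in \cite{KR20}. Some other objects defined from $\Aut(\fC)$, notably Ellis groups, were proved independent of $\fC$ in \cite{KNS19}. We are not aware of earlier progress on Question~7.1. We settle both of its versions, and the answers turn out to be opposite.

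\begin{mainthm}[see Theorems~\ref{thm:weak}, \ref{thm:definable} and \ref{thm:spectrum}]\leavevmode
\begin{enumerate}
\item Weak orbitality of an invariant equivalence relation does not depend on the monster model.
\item There is an $\aleph_0$-categorical theory with a $\emptyset$-definable equivalence relation which, for every $\kappa$, is orbital in one $\kappa$-saturated, strongly $\kappa$-homogeneous model and not orbital in another.
\item For a Borel equivalence relation $E$ in a countable theory, consider the class of inaccessible cardinals $\kappa$ such that $E$ is orbital in the saturated model of cardinality $\kappa$. The classes which arise in this way are exactly those of the form
\[
\{\kappa\text{ inaccessible}\mid \text{no inaccessible }\lambda\leq\kappa\text{ has }V_\lambda\models\Phi\},
\]
where $\Phi$ is a $\Pi^1_1$ sentence with a real parameter.\xqed
\end{enumerate}
\end{mainthm}

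Parts (2) and (3) correspond to the two conventions for monster models allowed in \cite{Rz18}. Part (2) needs no large cardinals, and shows that under the first convention no degree of saturation is sufficient. By part (3), under the second convention a sufficiently large cardinality always exists, but it may have to exceed the first measurable cardinal. Corollary~\ref{cor:eventual} gives, in ZFC, a version of orbitality which depends only on the theory.

Both constructions add to a structure a family of torsors, so that automorphisms over the old structure become solutions of a system of linear equations. This device is familiar from \cite{AZ91,HS90}. The idea that saturation, combined with the omission of a type, can force a model to contain true power sets is due to Baldwin and Shelah \cite{BS11}, who used it to compute a Hanf number. The main new step here is Proposition~\ref{prop:coding}. The automorphisms preserving all classes of a relation form a group, so they seem able to express only linear conditions; we show how to make them express an arbitrary system of local constraints.

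Our results concern absoluteness only. They do not strengthen the smoothness theorems quoted above, and they say nothing new about Borel cardinalities of bounded relations.

\section{Preliminaries}

\subsection{Basic facts from model theory}
Throughout, $T$ is a complete theory with infinite models, $X$ is a $\emptyset$-type-definable set of tuples $x$, and $E$ is an invariant equivalence relation on $X$. Thus $E$ is given by a set $[E]$ of complete types of pairs over $\emptyset$, and this set defines $E$ in every model. When $T$ and $x$ are countable, an invariant set or relation is \emph{Borel} if the corresponding set of types is Borel.

A \emph{$\kappa$-monster} is a $\kappa$-saturated, strongly $\kappa$-homogeneous model. A model of cardinality $\mu$ is \emph{special} if it is the union of an elementary chain $(N_\nu)$, indexed by the infinite cardinals $\nu<\mu$, with each $N_\nu$ being $\nu^+$-saturated.

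\begin{fct}[{\cite[\S5.1]{CK90}, \cite[\S10.4]{Ho93}}]
\label{fct:special}
For every strong limit cardinal $\mu>|T|$ there is a special model $\fC_\mu\models T$ of cardinality $\mu$, unique up to isomorphism. It is a $\operatorname{cf}(\mu)$-monster. In particular, it is saturated if $\mu$ is inaccessible.\xqed
\end{fct}

\begin{fct}[{Keisler, Kunen; \cite[\S6.1]{CK90}}]
\label{fct:good}
Every infinite cardinal $\kappa$ carries an ultrafilter $\mathcal U$ such that $N^\kappa/\mathcal U$ is $\kappa^+$-saturated for every structure $N$ in a countable language.\xqed
\end{fct}

\subsection{Orbital and weakly orbital relations}

\begin{dfn}[{\cite[Section 3]{Rz18}}]
Let $\fC\models T$.
\begin{itemize}
\item $\Gamma_E$ is the group of all $\sigma\in\Aut(\fC)$ such that $a\Er\sigma(a)$ for every $a\in X(\fC)$.
\item $E$ is \emph{orbital} in $\fC$ if its classes are the orbits of some subgroup of $\Aut(\fC)$. Equivalently, whenever $a\Er b$, some $\sigma\in\Gamma_E$ takes $a$ to $b$.
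\item For $\Gamma\leq\Aut(\fC)$ and $\tilde X\subseteq X(\fC)$, let $R_{\Gamma,\tilde X}$ be the smallest $\Aut(\fC)$-invariant relation containing all pairs $(a,\gamma(a))$ with $a\in\tilde X$ and $\gamma\in\Gamma$. We call $E$ \emph{weakly orbital} in $\fC$ if it has this form.\xqed
\end{itemize}
\end{dfn}

\subsection{Set theory}
``Inaccessible'' means strongly inaccessible. A \emph{$\Pi^1_1$ sentence with a real parameter} has the form $\Phi=\forall A\,\varphi(A,r)$, where $\varphi$ is first-order and $r\subseteq\omega$. We write $V_\lambda\models\Phi$ if $(V_\lambda,\in,A,r)\models\varphi$ for all $A\subseteq V_\lambda$. Negations of such sentences are $\Sigma^1_1$.

\begin{fct}[{\cite[\S\S6, 22]{Ka03}}]
\label{fct:reflection}
If $\kappa$ is weakly compact and $V_\kappa\models\Phi$, then $V_\lambda\models\Phi$ for some inaccessible $\lambda<\kappa$. If $\kappa$ is supercompact, then $V_\kappa$ is a $\Sigma_2$-elementary substructure of the universe.\xqed
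\end{fct}

\section{Absoluteness results}

\subsection{Weak orbitality}
The point is that weak orbitality always has small witnesses.

\begin{thm}
\label{thm:weak}
Let $\kappa>2^{|T|+|x|}$. If $E$ is weakly orbital in one $\kappa$-monster, then it is weakly orbital in all of them.
\end{thm}
\begin{proof}
Suppose $E=R_{\Gamma,\tilde X}$ in $\fC$. For each $p\in[E]$ choose $a_p\in\tilde X$ and $\gamma_p\in\Gamma$ such that $(a_p,\gamma_p(a_p))\models p$. Put $b_p^q=\gamma_q(a_p)$ for $p,q\in[E]$. Then:
\begin{enumerate}[label=(\roman*)]
\item for each $q$, the tuples $(a_p)_p$ and $(b_p^q)_p$ have the same type;
\item $a_p\Er b_p^q$ for all $p,q$;
\item $(a_p,b_p^p)\models p$ for all $p$.
\end{enumerate}
These conditions depend only on the type of a tuple of length less than $\kappa$. So any other $\kappa$-monster $\fC'$ contains tuples satisfying them, which we denote by the same letters.

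By (i), there are $\gamma'_q\in\Aut(\fC')$ with $\gamma'_q(a_p)=b_p^q$ for all $p$. Let $\Gamma'$ be the group they generate, and let $\tilde X'=\{a_p\mid p\in[E]\}$. By (ii) and invariance of $E$, each generator stabilises each class $[a_p]_E$, so all of $\Gamma'$ does. Hence $R_{\Gamma',\tilde X'}\subseteq E$. The reverse inclusion follows from (iii) and strong homogeneity.
\end{proof}

\subsection{Orbitality in special models}
In this subsection, $\mu$ ranges over strong limit cardinals with $\operatorname{cf}(\mu)>|T|+|x|$.

\begin{lem}
\label{lem:down}
Let $\fC$ be $\mu$-saturated, $\sigma\in\Gamma_E(\fC)$ and $a\in X(\fC)$. If $(a',b')$ in $\fC_\mu$ has the same type as $(a,\sigma(a))$, then some $\sigma'\in\Gamma_E(\fC_\mu)$ takes $a'$ to $b'$.
\end{lem}
\begin{proof}
By induction on cardinals $\nu$ with $|T|+|x|\leq\nu<\mu$, choose an increasing chain of $\nu^+$-saturated models $N_\nu\preceq\fC$ of size at most $2^\nu$, containing $a$ and closed under $\sigma^{\pm1}$. Each $N_\nu$ is obtained in $\nu^+$ steps, by alternately realising all types over subsets of size at most $\nu$ and closing under $\sigma^{\pm1}$.

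Let $N$ be the union. Then $\sigma\restr N\in\Gamma_E(N)$, and $(N,a,\sigma(a))$ is special of cardinality $\mu$. So is $(\fC_\mu,a',b')$, because $\operatorname{cf}(\mu)>|x|$. By Fact~\ref{fct:special}, these two structures are isomorphic.
\end{proof}

\begin{cor}\label{cor:eventual}\leavevmode
\begin{enumerate}
\item If $E$ is orbital in some $\mu$-saturated model, then it is orbital in $\fC_\mu$.
\item Either $E$ is orbital in every $\fC_\mu$, or there is a $\mu$ such that $E$ is not orbital in any $\mu$-saturated model. In particular, orbitality is the same in all special models of sufficiently large cofinality.
\item Suppose that $X$ is definable and $E$ is type-definable. If $E$ is orbital in some $\aleph_0$-saturated model, then it is orbital in every $\fC_\mu$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) is immediate from Lemma~\ref{lem:down}, and (2) follows from (1). For (3), given $p\in[E]$, take in the given model $N$ a realisation $(a,\sigma(a))$ of $p$ with $\sigma\in\Gamma_E(N)$. Under our hypotheses, $\sigma\in\Gamma_E$ is expressed by a set of first-order sentences about $(N,\sigma)$. Pass to a $\mu$-saturated elementary extension of $(N,\sigma)$ and apply Lemma~\ref{lem:down}.
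\end{proof}

\section{A definable relation which is accidentally orbital}

\subsection{The theory}
For an infinite cardinal $\mu$, let $N_\mu$ be the structure with the following four sorts:
\begin{itemize}
\item the set $Q=2^\mu$, with the product topology (which is not part of the language);
\item the Boolean ring $B$ of clopen subsets of $Q$, regarded as functions $Q\to\mathbf F_2$, with the membership relation;
\item the set $\tilde Q=Q\times B$, with the projection $\pi\colon\tilde Q\to Q$ and the action $(q,b)+b'=(q,b+b')$;
\item a two-element set $Z$ with no structure.
\end{itemize}
We also include the function $v-u\in B$ for $u,v\in\tilde Q$, with value $0$ if $\pi(u)\neq\pi(v)$. The second projection of $\tilde Q$ is not in the language.

In any model of the theory of $N_\mu$, each function $f\colon Q\to B$ gives an automorphism $\tau_f$, which maps $u\in\tilde Q$ to $u+f(\pi(u))$ and is the identity on the other sorts. Every automorphism fixing $Q$ pointwise also fixes $B$ pointwise, so it is some $\tau_f$ composed with a permutation of $Z$.

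\begin{lem}
\label{lem:homog}
Each $N_\mu$ is ultrahomogeneous. All $N_\mu$ have the same theory $T_1$, which is $\aleph_0$-categorical and eliminates quantifiers.
\end{lem}
\begin{proof}
Consider an isomorphism between finite substructures. It matches the pieces of two finite clopen partitions of $Q$, and it matches finitely many points, respecting membership. Refine the partitions correspondingly, so that each piece contains at most one of these points. Every nonempty clopen subset of $2^\mu$ is homeomorphic to $2^\mu$, which is a homogeneous space. So some homeomorphism $h$ of $Q$ induces both matchings. Lift $h$ to $\tilde Q$ coordinatewise. Composing with a suitable $\tau_f$ and a permutation of $Z$ gives an automorphism extending the given isomorphism.

The language is finite, $N_\mu$ is uniformly locally finite, and its age does not depend on $\mu$. The remaining assertions follow by \cite[\S7.4]{Ho93}.
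\end{proof}

Let $X$ be the set of triples $(u,u',z)\in\tilde Q^2\times Z$ with $\pi(u)\neq\pi(u')$. By quantifier elimination, it is a single complete type. Declare $(u,u',z)\Er(v,v',w)$ if $\pi(u)=\pi(v)=q$, $\pi(u')=\pi(v')=q'$, and
\begin{equation}
\label{eq:linear}\tag{$\dagger$}
b(q)+b(q')+b'(q)+b'(q')=\eps,
\end{equation}
where $b=v-u$, $b'=v'-u'$, and $\eps\in\mathbf F_2$ is $0$ exactly when $z=w$. For fixed $q,q'$, the solutions $(b,b',\eps)$ of \eqref{eq:linear} form a group. Hence $E$ is a $\emptyset$-definable equivalence relation.

An element of $\Gamma_E$ fixes $Q$ pointwise. Therefore, in every model, $\Gamma_E$ can be identified with the set of pairs $(f,\eps)$, where $f\colon Q\to B$ and $\eps\in\mathbf F_2$, such that
\begin{equation}
\label{eq:system}\tag{$\dagger\dagger$}
f(q)(q)+f(q)(q')+f(q')(q)+f(q')(q')=\eps\qquad\text{for all }q\neq q'.
\end{equation}

\subsection{The two monster models}

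\begin{thm}
\label{thm:definable}
For every infinite $\kappa$ there are $\kappa^+$-monsters $\fC^1,\fC^2\models T_1$ such that $E$ is orbital in $\fC^1$ and not orbital in $\fC^2$.
\end{thm}
\begin{proof}
Let $\mathcal U$ be as in Fact~\ref{fct:good}. We first observe that if $N\models T_1$ is ultrahomogeneous, then $N^\kappa/\mathcal U$ is a $\kappa^+$-monster. Indeed, add to $N$ a sort for $G=\Aut(N)$, with its action. By $\aleph_0$-categoricity, for each $n$ one sentence says that any two $n$-tuples of the same type are conjugate under $G$. The ultrapower of $(N,G)$ satisfies these sentences and is $\kappa^+$-saturated. So every elementary map between subsets of $N^\kappa/\mathcal U$ of size at most $\kappa$ is induced by an element of $G^\kappa/\mathcal U$.

Let $N$ be the countable model of $T_1$. We claim that $E$ is orbital in $N$. Suppose $q_0\neq q_1$, and let $(b_0,b_1,\eps)$ solve \eqref{eq:linear} for $(q_0,q_1)$. Enumerate $Q$ without repetitions as $q_0,q_1,q_2,\ldots$, and put $f(q_0)=b_0$ and $f(q_1)=b_1$. For $n\geq2$, choose $f(q_n)\in B$ with $f(q_n)(q_n)=0$ and
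\[
f(q_n)(q_i)=\eps+f(q_i)(q_i)+f(q_i)(q_n)\qquad(i<n).
\]
This is possible because $B$ shatters every finite subset of $Q$. Then $(f,\eps)$ satisfies \eqref{eq:system}, which proves the claim. The claim is a first-order property of $(N,\Aut(N))$, so $E$ is orbital in $\fC^1=N^\kappa/\mathcal U$.

Now let $\mu=2^\kappa$ and $\fC^2=N_\mu^\kappa/\mathcal U$. The space $2^\mu$ has $\mu$ clopen subsets, so
\[
|B(\fC^2)|\leq\mu^\kappa=\mu<2^\mu\leq|Q(\fC^2)|.
\]
If $(f,1)$ satisfies \eqref{eq:system}, then $f$ is injective, since $f(q)=f(q')$ makes the left-hand side vanish. Hence every element of $\Gamma_E(\fC^2)$ fixes $Z$ pointwise. But some $E$-related triples have different last coordinates: in \eqref{eq:linear}, take $b'=0$ and any $b$ separating $q$ from $q'$. So $E$ is not orbital in $\fC^2$.
\end{proof}

\section{Orbitality in saturated models}

By Corollary~\ref{cor:eventual}(3), the relation from the preceding section is orbital in every uncountable saturated model of inaccessible cardinality. For Borel relations the situation is quite different.

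\subsection{Preparatory lemmas on sums of partial functions}
Fix sets $I,J$ and a family of partial functions from $I$ to $J$, called \emph{good}. Assume that a function is good if and only if all its countable restrictions are good. In particular, restrictions of good functions are good.

\begin{dfn}
A \emph{sum on} $D\subseteq I$ is a finite set of partial functions from $D$ to $J$. Sums on $D$ form a group under symmetric difference, written $+$. For any $D'\subseteq I$, put
\[
\Sigma\restr D'=\sum_{s\in\Sigma}\{s\restr D'\}.
\]
\begin{itemize}
\item A sum $\Sigma$ on $D$ is \emph{admissible} if its members are good and every proper subset of $D$ is the domain of an even number of them.
\item It is \emph{balanced} if, in addition, $D$ itself is the domain of an even number of them.
\item Sums $\Sigma_1$ on $D_1$ and $\Sigma_2$ on $D_2$ are \emph{compatible} if they have the same restriction to $D_1\cap D_2$.\xqed
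\end{itemize}
\end{dfn}

The following observations are immediate. Restriction is additive, does not increase $|\Sigma|$, and preserves the parity of $|\Sigma|$; in particular, compatible sums have the same parity. A sum is determined by its restrictions to finite sets. Admissible sums on $D$ form a group, and they restrict to admissible sums on subsets of $D$. An admissible sum is balanced exactly when its size is even. A balanced sum on $D$ is also a balanced sum on every superset of $D$.

\begin{lem}
\label{lem:extend}
Suppose there is a good total function $s^*\colon I\to J$. Then any compatible admissible sums $\Sigma_1$ on $D_1$ and $\Sigma_2$ on $D_2$ are the restrictions of a single admissible sum on $I$.
\end{lem}
\begin{proof}
Let $\eps\in\mathbf F_2$ be the common parity of $|\Sigma_1|$ and $|\Sigma_2|$. The sums $\Sigma'_j=\Sigma_j+\eps\{s^*\restr D_j\}$ are balanced and compatible. Let $\Sigma'_0$ be their common restriction to $D_1\cap D_2$, and put
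\[
\Sigma=\Sigma'_0+\Sigma'_1+\Sigma'_2+\eps\{s^*\}.
\]
The first three terms are balanced on $I$, so $\Sigma$ is admissible on $I$. Since $\Sigma'_2\restr D_1=\Sigma'_0$, we have $\Sigma\restr D_1=\Sigma'_1+\eps\{s^*\restr D_1\}=\Sigma_1$. Symmetrically, $\Sigma\restr D_2=\Sigma_2$.
\end{proof}

\begin{lem}
\label{lem:glue}
Let $(D_\alpha)_\alpha$ be countable subsets of $I$ such that every countable subset of $I$ lies in one of them. Suppose there are pairwise compatible admissible sums $\Sigma_\alpha$ on $D_\alpha$ of odd size. Then there is a good total function $I\to J$.
\end{lem}
\begin{proof}
For countable $D\subseteq I$, put $\Theta_D=\Sigma_\alpha\restr D$, where $D\subseteq D_\alpha$. This does not depend on $\alpha$, and it is an admissible sum on $D$ of odd size. The number $|\Theta_D|$ is monotone in $D$. It is therefore bounded, as otherwise a countable union of sets $D$ would carry an infinite sum. Choose $D_*$ for which it is largest.

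If $D_*\subseteq D\subseteq D'$ are countable, every member of $\Theta_D$ has an extension in $\Theta_{D'}$, and the two sums have the same size. So restriction is a bijection $\Theta_{D'}\to\Theta_D$. Taking unions along these bijections, we obtain partial functions $s_1,\ldots,s_k$ on $I$ such that
\[
\Theta_D=\{s_1\restr D,\ldots,s_k\restr D\}\qquad\text{for all countable }D\supseteq D_*.
\]
Each $s_i$ is good, as all its countable restrictions are.

Suppose that no $s_i$ is total. Choose a countable $D\supseteq D_*$ which, for each $i$, contains a point outside $\dom(s_i)$. Then no member of $\Theta_D$ has domain $D$, so $|\Theta_D|$ is even by admissibility. This is a contradiction.
\end{proof}

These two lemmas already show that stability does not make orbitality absolute.

\begin{ex}
Let $G_n$ be the finite group of all sums of partial functions from $\mathcal P(n)$ to $2$. Consider the theory of an infinite set $Q$ with, for each $n<\omega$, a sort $P_n$ mapping onto the set of injective $n$-tuples from $Q$, and with $G_n$ acting regularly on each fibre. A model is determined by $|Q|$, so the theory is totally categorical. The automorphisms fixing $Q$ pointwise are the independent translations of the fibres.

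Take $I=[Q]^{<\omega}$ and $J=2$. Call $s$ good if there is no infinite $H\subseteq Q$ such that $s$ is defined and constant on each $[H]^n$. A \emph{thread} over an injective sequence $\bar q\in Q^\omega$ is a sequence $(u_n)_n$ with $u_n\in P_n$ lying over $(q_0,\ldots,q_{n-1})$. The difference of two points in this fibre can be read as a sum on $\mathcal P(\{q_0,\ldots,q_{n-1}\})$. So every sum on $[\bar q]^{<\omega}$ acts on the threads over $\bar q$ through its restrictions.

Let $X$ be the type-definable set of pairs of threads. Relate two pairs by $E$ if they lie over the same sequences $\bar q^1,\bar q^2$ and differ by compatible admissible sums on $[\bar q^1]^{<\omega}$ and $[\bar q^2]^{<\omega}$. This is an invariant equivalence relation.

If there is a good total function, Lemma~\ref{lem:extend} extends any two such sums to an admissible sum on $I$. Translating all fibres by its restrictions gives an element of $\Gamma_E$, so $E$ is orbital. Conversely, $[\bar q]^{<\omega}$ carries a good total function $s$: identify $\bar q$ with $\omega$, and colour a nonempty set $F$ according to whether $\min F\leq|F|$. If $E$ is orbital, some element of $\Gamma_E$ translates a thread over $\bar q$ by $\{s\}$. It translates all threads by pairwise compatible admissible sums, so Lemma~\ref{lem:glue} applies.

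Thus $E$ is orbital in a model if and only if $|Q|\not\to(\omega)^{<\omega}_2$, that is, if and only if the model is smaller than every $\omega$-Erd\H os cardinal.\xqed
\end{ex}

\subsection{Coding by Borel relations}
Let $T_2$ be the theory of the following two-sorted structure. The first sort is $M=(V_\omega,\in)$, which is a group under symmetric difference $+$. The second sort is $\tilde M=M\times M$, with the first projection $\pi$ and the action of $(M,+)$ on the second coordinate. As before, in every model of $T_2$ the automorphisms fixing $M$ pointwise are exactly the maps $\tau_f\colon u\mapsto u+f(\pi(u))$, for $f\colon M\to M$.

Work in an $\aleph_1$-saturated model of $T_2$. Every truly finite subset of $M$ is the set of $\in$-members of a unique element of $M$, with which we identify it. In this way, finite partial functions from $M$ to $M$, and finite sets of them, are elements of $M$. For $t\in M$ and $n<\omega$, put
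\[
p_n(t)=\{y\mid\langle n,y\rangle\in t\},\qquad t[n]=\{p_i(t)\mid i<n\},\qquad D_t=\{p_i(t)\mid i<\omega\}.
\]
The first of these sets is computed in $M$. The functions $p_n$ are additive, and they are definable uniformly in $n$. By saturation, every sequence in $M^\omega$ is $(p_n(t))_n$ for some $t$. There is always more than one such $t$, since $t+\{\emptyset\}$ works as well.

Let $X_2$ be the definable set of pairs $(u_1,u_2)\in\tilde M^2$ with $\pi(u_1)\neq\pi(u_2)$.

\begin{prop}
\label{prop:coding}
Let $\cF\subseteq M$ be a Borel invariant set of finite partial functions. There is a Borel equivalence relation $E$ on $X_2$ such that, in every $\aleph_1$-saturated model of $T_2$, the following are equivalent:
\begin{enumerate}
\item $E$ is orbital;
\item some total function $M\to M$ has no finite restriction in $\cF$.
\end{enumerate}
\end{prop}
\begin{proof}
Replace each member of $\cF$ with fewer than two points by all its two-point extensions. This preserves Borelness and does not affect (2), so we may assume that there are no such members. Take $I=J=M$, and call a partial function good if it has no finite restriction in $\cF$.

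Say that $d\in M$ \emph{codes} a sum $\Sigma$ on $D_t$ \emph{over $t$} if $p_n(d)=\Sigma\restr t[n]$ for all $n<\omega$. Every sum on $D_t$ has a code over $t$, and the code determines the sum. Declare
\[
(u_1,u_2)\Er(u_1+d_1,u_2+d_2)
\]
if $d_1$ and $d_2$ code, over $t_1=\pi(u_1)$ and $t_2=\pi(u_2)$ respectively, compatible admissible sums. No other pairs are related. For fixed $t_1,t_2$, such $(d_1,d_2)$ form a subgroup of $M^2$, so $E$ is an invariant equivalence relation.

We check that $E$ is Borel. An element $d$ codes a sum over $t$ if and only if each $p_n(d)$ is a sum on $t[n]$, we have $p_{n+1}(d)\restr t[n]=p_n(d)$ for all $n$, and the sizes $|p_n(d)|$ are bounded. This is a Borel condition on the type of $(t,d)$. When it holds, restriction is a bijection $p_{n+1}(d)\to p_n(d)$ from some $n_0$ on. The sort $M$ has a $\emptyset$-definable linear order, which we use to enumerate $p_{n_0}(d)$. Given $n_0$, $l$ and $n$, the restriction to $t[n]$ of the $l$-th member of the coded sum is then a $\emptyset$-definable function of $(t,d)$. Goodness of the members, equality of their domains, and compatibility are all countable Boolean combinations of Borel conditions on these restrictions and on the $p_i(t_j)$. So $E$ is Borel.

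Assume (2), and take a related pair as above, with $d_j$ coding $\Sigma_j$. By Lemma~\ref{lem:extend}, there is an admissible sum $\Sigma$ on $M$ with $\Sigma\restr D_{t_j}=\Sigma_j$ for $j=1,2$. For every $t\in M$ choose a code $f(t)$ of $\Sigma\restr D_t$ over $t$. As $t_1\neq t_2$, we can take $f(t_j)=d_j$. Then $\tau_f\in\Gamma_E$, and $\tau_f$ maps $(u_1,u_2)$ to $(u_1+d_1,u_2+d_2)$. This proves (1).

Assume (1). Choose $t_1\neq t_2$ with $D_{t_1}=D_{t_2}$ a singleton, and a function $s$ with this domain. Then $s$ is good, so $\{s\}$ is admissible. By orbitality, some $\sigma\in\Gamma_E$ translates the fibres over $t_1$ and $t_2$ by codes of $\{s\}$. Elements of $\Gamma_E$ fix $M$ pointwise, so $\sigma=\tau_f$ for some $f$. Since $\sigma$ preserves every class, each $f(t)$ codes an admissible sum $\Sigma_t$ on $D_t$, and these sums are pairwise compatible. They have odd size, because $\Sigma_{t_1}$ does. Lemma~\ref{lem:glue} gives (2).
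\end{proof}

\begin{cor}
\label{cor:expansion}
Let $S$ be a theory in a countable language containing $\in$ and a unary predicate $U$. There is a Borel equivalence relation $E$ on $X_2$ with the following property: $E$ is orbital in an $\aleph_1$-saturated model of $T_2$ if and only if its sort $(M,\in)$ expands to a model of $S$ in which every element of $U$ is a standard natural number.
\end{cor}
\begin{proof}
Add Skolem functions, and replace each relation symbol other than $\in$ by a function which takes the value $\emptyset$ exactly where the relation holds. We may then assume that the new symbols are functions $g_k$ for $k<\omega$, that $U(y)$ means $g_0(y)=\emptyset$, and that every axiom has the form
\[
\forall\bar y\ \Big(\bigwedge_{j<m}g_{k_j}(\bar z_j)=w_j\ \to\ \psi(\bar y)\Big),
\]
where $\psi$ is an $\in$-formula and the variables $\bar z_j,w_j$ are among $\bar y$. A function $s\colon M\to M$ interprets these symbols by $g_k(\bar z)=s(\langle k,\bar z\rangle)$, and every interpretation arises in this way.

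Let $\cF$ consist of the finite partial functions which contain either
\begin{itemize}
\item all the pairs $(\langle k_j,\bar z_j\rangle,w_j)$, $j<m$, for some axiom as above and some $\bar y$ in $M$ with $\neg\psi(\bar y)$, or
\item a pair $(\langle0,y\rangle,\emptyset)$, where $y$ is not a standard natural number.
\end{itemize}
This is a Borel invariant set. A total function has no finite restriction in $\cF$ exactly when it gives an expansion of the required kind. Now apply Proposition~\ref{prop:coding}.
\end{proof}

\subsection{Results in the case of saturated models}
The next theorem is part (3) of the Main Theorem.

\begin{thm}\label{thm:spectrum}\leavevmode
\begin{enumerate}
\item Let $\Phi$ be a $\Pi^1_1$ sentence with a real parameter. There is a Borel equivalence relation $E$ on $X_2$ such that, for every inaccessible $\kappa$ and the saturated model $\fC_\kappa$,
\begin{equation}
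\label{eq:spectrum}\tag{$*$}
E\text{ is orbital in }\fC_\kappa\iff\text{no inaccessible }\lambda\leq\kappa\text{ has }V_\lambda\models\Phi.
\end{equation}
\item Conversely, let $T$ be any countable theory, and let $E$ be a Borel equivalence relation on a $\emptyset$-type-definable set of countable tuples. Then \eqref{eq:spectrum} holds for some such $\Phi$ and all inaccessible $\kappa$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Write $\Phi=\forall A\,\varphi(A,r)$. Add to the language $\{\in\}$ a binary predicate $\in'$, unary predicates $U$ and $A$, and a constant $c$. Let $S$ have the following axioms.
\begin{enumerate}[label=(S\arabic*)]
\item For every $t$ there is a natural number $i\in U$ such that $p_{i+1}(t)\notin'p_i(t)$.
\item The relation $\in'$ satisfies ZFC. In its sense, $c$ is a subset of $\omega$, and for each standard $n$ it contains the $n$-th natural number exactly when $n\in r$.
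\item $\forall y\,\forall b\,\exists y'\,\forall z\ \big(z\in'y'\leftrightarrow(z\in'y\wedge z\in b)\big)$.
\item The structure given by $\in',A,c$ satisfies $\neg\varphi$. In the sense of $\in'$, for every inaccessible $\lambda$ there is $A'\subseteq V_\lambda$ with $(V_\lambda,\in,A',c)\models\neg\varphi$.
\end{enumerate}
Let $E$ be given by Corollary~\ref{cor:expansion}. Fix an inaccessible $\kappa$, and let $M$ be the first sort of $\fC_\kappa$, so that $|M|=\kappa$.

Suppose that no inaccessible $\lambda\leq\kappa$ has $V_\lambda\models\Phi$. Choose $A\subseteq V_\kappa$ with $(V_\kappa,\in,A,r)\models\neg\varphi$, and transport this structure to $M$ along any bijection. Let $U$ be the set of standard natural numbers of $(M,\in)$. Then (S1) holds because $\in'$ is well-founded, and (S3) holds because $V_\kappa$ contains all subsets of its elements. Axioms (S2) and (S4) are clear. Hence $E$ is orbital in $\fC_\kappa$.

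Conversely, suppose that $E$ is orbital in $\fC_\kappa$, and take an expansion of $M$ to a model of $S$ with $U$ standard. Every $\omega$-sequence in $M$ has the form $(p_i(t))_i$, so $\in'$ is well-founded by (S1). By (S2), we may identify $(M,\in')$ with a transitive model $N$ of ZFC of cardinality $\kappa$, in which $c=r$. Let $\delta$ be the height of $N$.

We claim that $V_\alpha^N=V_\alpha$ for all $\alpha<\min(\delta,\kappa)$. The limit steps are trivial. For the successor step, suppose $V_\alpha^N=V_\alpha$, and let $Y\subseteq V_\alpha$. Since $|V_\alpha|<\kappa$, saturation of $(M,\in)$ gives an element $b$ such that, for $z\in V_\alpha$, the relation $z\in b$ holds in $(M,\in)$ exactly when $z$ belongs to $Y$. By (S3), applied with $y=V_\alpha^N$, the set $Y$ belongs to $N$. This proves the claim.

If $\delta<\kappa$, the claim gives $N=V_\delta$, contradicting $|N|=\kappa$. So either $\delta=\kappa$ and $N=V_\kappa$, or $\delta>\kappa$ and $V_\kappa^N=V_\kappa$. Let $\lambda\leq\kappa$ be inaccessible. If $\lambda<\delta$, then $\lambda$ is inaccessible in $N$ and $V_\lambda^N=V_\lambda$, so the second half of (S4) gives $V_\lambda\not\models\Phi$. Otherwise $\lambda=\kappa=\delta$, and the first half of (S4) gives the same conclusion.

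(2) Let $r$ code $T$, $X$ and a Borel code for $[E]$. For inaccessible $\kappa$, the relation $E$ is orbital in $\fC_\kappa$ if and only if there exist:
\begin{itemize}
\item a saturated model of $T$ with universe $\kappa$, together with its satisfaction relation;
\item a family $(\sigma_{a,b})$ of elements of $\Gamma_E$, indexed by the $E$-related pairs, with $\sigma_{a,b}(a)=b$.
\end{itemize}
These data can be coded by one subset $A$ of $V_\kappa$. Countable tuples, subsets of $\kappa$ of size less than $\kappa$, and types over such subsets all belong to $V_\kappa$. Hence the requirements on $A$ are first-order in $(V_\kappa,\in,A,r)$, uniformly in $\kappa$. So there is a $\Pi^1_1$ sentence $\Phi$ with parameter $r$ such that $V_\kappa\models\Phi$ exactly when $E$ is not orbital in $\fC_\kappa$. By Corollary~\ref{cor:eventual}(1), orbitality in $\fC_\kappa$ implies orbitality in $\fC_\lambda$ for every inaccessible $\lambda\leq\kappa$. This gives \eqref{eq:spectrum}.
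\end{proof}

\begin{cor}
In the following, $\kappa$ ranges over inaccessible cardinals, and relations are as in Theorem~\ref{thm:spectrum}(2).
\begin{enumerate}
\item For every sentence $\theta$ of set theory, there is a Borel relation on $X_2$ which is orbital in $\fC_\kappa$ if and only if no $V_\alpha$ with $\alpha<\kappa$ satisfies $\theta$. In particular, there is one which is orbital in $\fC_\kappa$ if and only if there is no measurable cardinal below $\kappa$.
\item There is a Borel relation on $X_2$ which is orbital in $\fC_\kappa$ if and only if there is no Mahlo cardinal $\lambda\leq\kappa$.
\item If a Borel relation fails to be orbital in some $\fC_\kappa$, then the least such $\kappa$ is not weakly compact, and it is smaller than every supercompact cardinal.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), let $\Phi$ say that some $V_\alpha$ satisfies $\theta$. For (2), let $\Phi$ say that every closed unbounded class of ordinals contains a regular cardinal. For (3), by Theorem~\ref{thm:spectrum}(2), the cardinal in question is the least inaccessible $\lambda$ with $V_\lambda\models\Phi$, for some $\Phi$. The existence of such a $\lambda$ is a $\Sigma_2$ statement about a real, so Fact~\ref{fct:reflection} applies.
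\end{proof}

\section{Further problems}

\subsection{Simpler relations}
Corollary~\ref{cor:eventual}(3) requires the domain to be definable, while the relations in Theorem~\ref{thm:spectrum}(1) are only known to be Borel.
\begin{qu}
Can orbitality in $\fC_\kappa$ depend on the inaccessible cardinal $\kappa$ when both $X$ and $E$ are type-definable?\xqed
\end{qu}

\subsection{Type-definable witnesses}
The main theorem of \cite{Rz18} assumes that weak orbitality is witnessed by a type-definable set $\tilde X$. The proof of Theorem~\ref{thm:weak} replaces $\tilde X$ by a small set, so it does not preserve this assumption.
\begin{qu}
For unbounded relations, does the existence of a type-definable witness $\tilde X$ depend on the monster model?\xqed
\end{qu}

\end{document}
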